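\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A sharp bound on the number of triangles in $K_4$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\H{o}ri and Keszegh conjectured that an $n$-vertex $K_4$-free graph with $e$ edges and a greedy partition of size $r$ has at least $r(e-r(n-r))$ triangles, and hence at least $e-r(n-r)$ edge-disjoint triangles.
He, Ma, Wang and Zu disproved the first assertion, and showed that the largest possible deficit has order $n^3$.
In this paper, we determine the largest deficit exactly for all $n$ and $r$.
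It is zero if $n\le 2r+2$, and otherwise it equals the maximum number of cyclic triangles in a tournament on $n-2r$ vertices.
In particular, its maximum over $r$ is $(1+o(1))n^3/648$.
We further prove the second assertion for fractional packings, and deduce it for edge-disjoint triangles up to an error of $O(n^{7/4}\log^4 n)$.
\end{abstract}

\section{Introduction}
Let $t_{n,2}=\lfloor n^2/4\rfloor$ be the maximum number of edges in a triangle-free graph on $n$ vertices.
Erd\H{o}s, Goodman and P\'osa~\cite{EGP} proved that $t_{n,2}$ edges and triangles suffice to decompose any $n$-vertex graph.
Erd\H{o}s (see~\cite[Problem~43]{Tuza}) asked whether there is always a decomposition into cliques of total cost at most $t_{n,2}$, where a clique on $i$ vertices costs $i-1$.
This was shown asymptotically by Balogh, He, Krueger, Nguyen and Wigal~\cite{BHKNW}, and recently for all large $n$ by Zhang~\cite{Zhang}.
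For $K_4$-free graphs the question is about packing triangles, and it has the following answer for every $n$.

\begin{thm}[Gy\H{o}ri and Keszegh~\cite{GK}]\label{thm:GK}
An $n$-vertex $K_4$-free graph with $e$ edges has at least $e-t_{n,2}$ edge-disjoint triangles.
\end{thm}

Extensions to larger cliques were obtained by Liu and Zeng~\cite{LZ} for large $n$, and by He and Ma~\cite{HM} for fractional packings.
The proof of Theorem~\ref{thm:GK} relies on the following notion.

\begin{dfn}
A partition $P$ of $V(G)$ into cliques is \emph{greedy} if, for every $\ell\ge1$, the parts with at most $\ell$ vertices together induce a $K_{\ell+1}$-free graph. The \emph{size} of $P$ is its number of parts.
\end{dfn}

We write $t(G)$ for the number of triangles in $G$, and $t_e(G)$ for the largest number of edge-disjoint ones.
Huang and Shi~\cite{HS} proved that
\begin{equation}\label{eq:HS}
t_e(G)\ge t(G)/r
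\end{equation}
whenever $G$ is $K_4$-free and has a greedy partition of size $r$.
Gy\H{o}ri and Keszegh derived Theorem~\ref{thm:GK} from~\eqref{eq:HS} by showing that $t(G)\ge r(e-n^2/4)$, and they suggested that $n^2/4$ can be replaced by $r(n-r)$.

\begin{conj}[Gy\H{o}ri and Keszegh~\cite{GK}]\label{conj}
If an $n$-vertex $K_4$-free graph $G$ with $e$ edges has a greedy partition of size $r$, then
\[
\text{\rm(i)}\quad t(G)\ge r\bigl(e-r(n-r)\bigr)\qquad\text{and}\qquad \text{\rm(ii)}\quad t_e(G)\ge e-r(n-r).
\]
\end{conj}

For a partition $P$ of $V(G)$ into $r$ cliques, the deficit in (i) is
\[
g(G,P):=r\bigl(e-r(n-r)\bigr)-t(G).
\]
It depends on $P$ only through $r$.
He, Ma, Wang and Zu~\cite{HMWZ} found that $g(G,P)$ can be positive, so (i) is false.
They identified four graphs $F_1,\dots,F_4$, each on eight or nine vertices, and proved the following with the help of a computer.

\begin{thm}[He, Ma, Wang and Zu~\cite{HMWZ}]\label{thm:HMWZ}
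If $P$ is a greedy partition of a $K_4$-free graph $G$, then $g(G,P)\le\omega(P)$, where $\omega(P)$ is the number of triples of parts of $P$ whose union induces one of $F_1,\dots,F_4$.
\end{thm}

Let $g(n)$ be the maximum of $g(G,P)$ over $n$-vertex $K_4$-free graphs and their greedy partitions.
The results of~\cite{HMWZ} give $(1-o(1))n^3/729\le g(n)\le\binom n3$.
That paper asks for an improvement of the correction term $\omega(P)$, and whether (ii) holds.

In this paper, we find the optimal correction term for every $n$ and $r$. Define
\[
h(s):=\begin{cases}
(s^3-s)/24 & \text{if $s>0$ is odd},\\
(s^3-4s)/24 & \text{if $s>0$ is even},\\
0 & \text{if $s\le 0$}.
\end{cases}
\]
By a theorem of Kendall and Babington Smith~\cite{KBS}, for $s\ge1$ this is the maximum number of cyclic triangles in a tournament on $s$ vertices.
We begin with a new family of counterexamples to (i).
Note that a greedy partition of a $K_4$-free graph always has $n/3\le r\le n$.

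\begin{thm}\label{thm:constr}
For all positive integers $n$ and $r$ with $n/3\le r\le n$, there is an $n$-vertex $K_4$-free graph $G$ with a greedy partition $P$ of size $r$ such that $g(G,P)=h(n-2r)$.
\end{thm}

Our main result is that no graph has a larger deficit.

\begin{thm}\label{thm:main}
If an $n$-vertex $K_4$-free graph $G$ with $e$ edges has a greedy partition of size $r$, then
\[
t(G)\ge r\bigl(e-r(n-r)\bigr)-h(n-2r).
\]
\end{thm}

Along the way we obtain a short proof of Theorem~\ref{thm:HMWZ} that needs no computer, so the correction term may be taken to be $\min\{\omega(P),h(n-2r)\}$.
Since $h$ is nondecreasing and vanishes exactly for $s\le2$, the two theorems give the following.

\begin{cor}
For every $n$ we have $g(n)=h\bigl(n-2\lceil n/3\rceil\bigr)$, and so $g(n)=(1+o(1))n^3/648$.
For given $n$ and $r$ with $n/3\le r\le n$, Conjecture~\ref{conj}(i) is true if and only if $n\le 2r+2$.
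\end{cor}

Our last result concerns (ii). By Theorem~\ref{thm:constr}, a proof through~\eqref{eq:HS} alone must lose a term of order $n^2$. We show that this loss can be avoided.
A \emph{fractional triangle packing} gives nonnegative weights to the triangles so that the triangles through any edge have total weight at most $1$. Let $t_e^*(G)$ be the largest total weight of such a packing.

\begin{thm}\label{thm:pack}
If an $n$-vertex $K_4$-free graph $G$ with $e$ edges has a greedy partition of size $r$, then
\[
t_e^*(G)\ge e-r(n-r)\qquad\text{and}\qquad t_e(G)\ge e-r(n-r)-O(n^{7/4}\log^4 n).
\]
\end{thm}

The first inequality is an equality for all complete tripartite graphs.
We are not able to remove the error term from the second one in general, so the exact form of (ii) remains open.

Section~\ref{sec:constr} contains the construction.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:pack} in Section~\ref{sec:pack}.
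We close with some remarks in Section~\ref{sec:remarks}.

\section{Proof of Theorem~\ref{thm:constr}: Extremal Constructions}\label{sec:constr}

If $r>n/2$, take $K_{r,n-r}$, partitioned into $n-r$ edges and $2r-n$ vertices. Its deficit is $0$.
From now on let $r\le n/2$, and put $s=n-2r\ge0$ and $b=3r-n\ge0$, so that $n=3s+2b$ and $r=s+b$.

The graph $G$ has vertices $u_i,w_i$ for $i\in[s]$ and $z_i$ for $i\in[s+2b]$. Its edges are as follows, whenever the vertices named exist.
\begin{itemize}
\item[-] If $i$ and $j$ have the same parity (possibly $i=j$), we take $z_iu_j$ and $z_iw_j$, and also $u_iw_j$ if $i\le j$.
\item[-] If $i$ and $j$ have different parity, we take $z_iz_j$, $u_iu_j$ and $w_iw_j$, and also $w_iu_j$ if $i<j$.
\end{itemize}
Let $P$ consist of the triangles $\{u_i,w_i,z_i\}$ for $i\in[s]$ and the edges $\{z_{s+2i-1},z_{s+2i}\}$ for $i\in[b]$.
The vertices $z_i$ induce a bipartite graph, so $P$ is greedy once we know that $G$ is $K_4$-free.
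For $s=3$ and $b=0$, this is the graph $F_1$ of~\cite{HMWZ}.

\begin{proof}[Proof of Theorem~\ref{thm:constr}]
Let $X$ consist of the vertices $u_i,w_i$ with $i$ odd and $z_i$ with $i$ even, and let $X'=V(G)\setminus X$.
The set of edges inside $X$ or inside $X'$ is
\[
W=\{u_iw_j:\ i\le j,\ i\equiv j \pmod 2\}.
\]
As $W$ is bipartite, every triangle has exactly one edge in $W$.
For the same reason, a $K_4$ would consist of two edges $u_iw_j,u_kw_\ell\in W$ with $i\not\equiv k\pmod 2$ and the four edges between them.
This forces $i\le j<k\le\ell<i$, which is impossible. Hence $G$ is $K_4$-free.

We count the edges outside $W$. There are two in each triangle of $P$ and one in each edge of $P$. There are four between two triangles, three between a triangle and an edge, and two between two edges. Thus
\[
e-|W|=2s+b+4\binom s2+3sb+2\binom b2=(s+b)(2s+b)=r(n-r).
\]
The common neighbors of the ends of $u_iw_j\in W$ are the $z_k$ with $k\equiv i$, the $u_k$ with $k\not\equiv i$ and $k>j$, and the $w_k$ with $k\not\equiv i$ and $k<i$.
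Their number is $r-(j-i)/2$. Therefore
\[
g(G,P)=r|W|-t(G)=\sum_{u_iw_j\in W}\frac{j-i}{2}=\sum_{d=1}^{\lfloor s/2\rfloor}d(s-2d)=h(s).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In Subsection~\ref{sub:complete} we state three lemmas and derive Theorem~\ref{thm:main} from them.
The lemmas are proved in Subsections~\ref{sub:key}--\ref{sub:single}.

Let $G$ be a $K_4$-free graph, and let $P=\{T_1,\dots,T_r\}$ be a partition of $V(G)$ into cliques.
Let $A$, $B$ and $C$ be the sets of indices of the parts of size $3$, $2$ and $1$, and let $a$, $b$ and $c$ be their sizes. Then $n-2r=a-c$.
As in~\cite{HMWZ}, we count over triples of parts, but our indices $i,j,k\in[r]$ need not be distinct.
\begin{itemize}
\item Let $e_{ij}$ be the number of adjacent pairs in $T_i\times T_j$, and put $d_{ij}=e_{ij}-|T_i|-|T_j|+2$.
\item Let $t_{ijk}$ be the number of triples in $T_i\times T_j\times T_k$ that form a triangle, and put $\gamma_{ijk}=d_{ij}+d_{ik}+d_{jk}-t_{ijk}$.
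\end{itemize}
These quantities are symmetric in their indices. Summing over ordered pairs and ordered triples, we get
\begin{equation}\label{eq:sum}
\sum_{i,j}d_{ij}=2\bigl(e-r(n-r)\bigr)\qquad\text{and}\qquad \sum_{i,j,k}\gamma_{ijk}=6g(G,P).
\end{equation}
A triple of indices is \emph{bad} if $\gamma_{ijk}>0$.
We call $P$ \emph{admissible} if $d_{ij}\le0$ for all $i,j\in B\cup C$.
Every greedy partition is admissible, since its parts of size at most $2$ induce a triangle-free graph and its singletons are pairwise nonadjacent.

For $i\ne j$, let $G_{ij}$ be the bipartite graph formed by the edges between $T_i$ and $T_j$.
A pair $\{i,j\}\subseteq A$ has \emph{type I} if $G_{ij}$ is a path on six vertices, and \emph{type II} if $G_{ij}$ is the disjoint union of a path on four vertices and an edge.
In both cases there is a unique labeling $T_i=\{v_1,v_3,v_5\}$, $T_j=\{v_2,v_4,v_6\}$ in which the edges of $G_{ij}$ are
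\[
v_1v_2,\quad v_2v_3,\quad v_3v_4,\quad v_5v_6,\quad\text{and, in type I only,}\quad v_4v_5 .
\]
We call it the \emph{standard labeling} of $(i,j)$, and abbreviate a set such as $\{v_1,v_3,v_6\}$ to $136$.
Two vertices are \emph{twins} if they have the same neighborhood.
We say that $(G,P)$ is \emph{reduced} if $v_2$ and $v_5$ are twins in every pair of type I.

\subsection{Completing the Proof, Assuming Lemmas~\ref{lem:key}--\ref{lem:single}}\label{sub:complete}

The plan is as follows. We describe the bad triples, and show that among the triangles of $P$ they behave like the cyclic triangles of a tournament.
We then show that each singleton of $P$ cancels a triangle, and remove the edges of $P$ by symmetrization.

\begin{lem}\label{lem:key}
Let $P$ be admissible. The indices of a bad triple are distinct, and they can be named $i,j,k$ so that $\gamma_{ijk}=1$, the pair $\{i,j\}$ has type I, and $T_k=\{p,q\}$ or $T_k=\{p,q,z\}$.
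Moreover, writing $N_u=N(u)\cap(T_i\cup T_j)$ and using the standard labeling of $(i,j)$, we have
\[
N_p=136,\qquad N_q=146,\qquad N_z\in\{25,\ 235,\ 245,\ 24,\ 35\}.
\]
\end{lem}

The choice $N_z=25$ gives the graph $F_1$ of~\cite{HMWZ}, the next two choices give $F_2$, the last two give $F_3$, and $T_k=\{p,q\}$ gives $F_4$.
So Lemma~\ref{lem:key} and~\eqref{eq:sum} already imply Theorem~\ref{thm:HMWZ}.

\begin{lem}\label{lem:tri}
If $(G,P)$ is reduced and $b=c=0$, then $g(G,P)\le h(a)$.
\end{lem}

\begin{lem}\label{lem:single}
Suppose that $P$ is greedy, $(G,P)$ is reduced, $c\ge1$ and $g(G,P)>0$.
Let $(G',P')$ be obtained by deleting the singletons of $P$. Then $a>3c$ and
\[
g(G,P)\le\Bigl(1-\frac{3c}{a}\Bigr)g(G',P').
\]
\end{lem}

We also use Zykov symmetrization~\cite{Zykov}, applied to the same function as in~\cite{GK}.
For nonadjacent vertices $u$ and $w$, let $G_{u\to w}$ be obtained from $G$ by replacing the neighborhood of $u$ with $N(w)$. This graph is again $K_4$-free.
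Given $r$ and a family $\mathcal G$ of graphs on a common vertex set, call $G\in\mathcal G$ \emph{extremal} if it maximizes $r\,e(G)-t(G)$ and, subject to this, the number of pairs of twins.

\begin{claim}\label{clm:sym}
If $G$ is extremal in $\mathcal G$ and both $G_{u\to w}$ and $G_{w\to u}$ lie in $\mathcal G$, then $u$ and $w$ are twins.
\end{claim}
\begin{proof}
Let $\psi(v)=r|N(v)|-e(G[N(v)])$. The two operations change $r\,e(G)-t(G)$ by $\psi(w)-\psi(u)$ and by $\psi(u)-\psi(w)$, so both changes are zero.
Suppose that $u$ and $w$ are not twins. We may assume that $w$ has at least as many twins as $u$.
In $G_{u\to w}$, every pair of twins avoiding $u$ is still a pair of twins, while $u$ is a twin of $w$ and of all the twins of $w$.
So the number of pairs of twins has increased, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $g(G,P)\le h(a-c)$ for every greedy partition $P$, by induction on $(b,c)$ in lexicographic order, for all $a$ simultaneously.

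\medskip\noindent\textbf{Case 1: $b=0$ or $c\ge1$.}
Let $\mathcal G$ be the family of $K_4$-free graphs on $V(G)$ for which $P$ is a greedy partition. We may assume that $G$ is extremal in $\mathcal G$.
In a pair of type I, the vertices $v_2$ and $v_5$ are nonadjacent, and both are adjacent to $v_1,v_3,v_4,v_6$.
Hence $G_{v_2\to v_5}$ and $G_{v_5\to v_2}$ lie in $\mathcal G$, and $(G,P)$ is reduced by Claim~\ref{clm:sym}.

If $b=c=0$, we are done by Lemma~\ref{lem:tri}.
If $c\ge1$, we may assume that $g(G,P)>0$. Lemma~\ref{lem:single} and the induction hypothesis for $(b,0)$ then give
\[
g(G,P)\le(1-3c/a)\,h(a)\le h(a-c).
\]
For the last step, delete $c$ random vertices from an $a$-vertex tournament with $h(a)$ cyclic triangles. Each cyclic triangle survives with probability at least $1-3c/a$.

\medskip\noindent\textbf{Case 2: $b\ge1$ and $c=0$.}
Here we use a larger family. Let $\mathcal G$ consist of the $K_4$-free graphs on $V(G)$ that have a partition into $a$ triangles and $b$ edges in which some $b-1$ of the edges together induce a triangle-free graph.
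It suffices to show that $g(G,Q)\le h(a)$ when $G$ is extremal in $\mathcal G$ and $Q=\{T_1,\dots,T_r\}$ is such a partition of $G$. Let $T_r$ be the exceptional edge.

Suppose first that $Q$ is not admissible. Then there are three edges between $T_r$ and some other edge $T_k$ of $Q$, so a vertex of $T_k$ is adjacent to both vertices of $T_r$.
Moving this vertex to $T_r$ gives a greedy partition of size $r$ with $a+1$ triangles, $b-2$ edges and one singleton.
By induction, $g(G,Q)\le h((a+1)-1)=h(a)$.

Now let $Q$ be admissible, and suppose that some bad triple contains the index $r$.
Then $T_r=\{p,q\}$ in the notation of Lemma~\ref{lem:key}. Replace the three parts $T_i,T_j,T_r$ by
\[
\{v_1,p,q\},\ T_j,\ \{v_3,v_5\}\ \text{ in }G_{v_1\to v_6},\qquad\text{and by}\qquad T_i,\ \{v_6,p,q\},\ \{v_2,v_4\}\ \text{ in }G_{v_6\to v_1}.
\]
This shows that both graphs lie in $\mathcal G$. By Claim~\ref{clm:sym}, $v_1$ and $v_6$ are twins, which is false because $v_3$ is adjacent to $v_1$ but not to $v_6$.
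So no bad triple contains $r$. Since $Q\setminus\{T_r\}$ is a greedy partition of $G-T_r$, identity~\eqref{eq:sum} and induction give
\[
g(G,Q)\le g\bigl(G-T_r,\,Q\setminus\{T_r\}\bigr)\le h(a).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sub:key}

For distinct $i,j$ and a vertex $u\notin T_i\cup T_j$, let $N_u=N(u)\cap(T_i\cup T_j)$ and
\[
\kappa(u)=|N_u|-e\bigl(G_{ij}[N_u]\bigr).
\]
This is at most the number of components of $G_{ij}[N_u]$, with equality if that graph is a forest.
For $k\ne i,j$ we have $e_{ik}+e_{jk}-t_{ijk}=\sum_{u\in T_k}\kappa(u)$, and therefore
\begin{equation}\label{eq:kappa}
\gamma_{ijk}=d_{ij}+4-|T_i|-|T_j|+\sum_{u\in T_k}\bigl(\kappa(u)-2\bigr).
\end{equation}
Suppose that $\{i,j\}$ has type I. The induced subgraphs of the path $v_1\cdots v_6$ have at most three components, and those with exactly three have vertex sets $135$, $246$, $1356$, $1246$, $136$, $146$ and $1346$.
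As $G$ is $K_4$-free, $N_u$ contains neither $135$ nor $246$. Hence, for a pair of type I,
\begin{equation}\label{eq:three}
\kappa(u)\le3,\quad\text{with equality if and only if } N_u\in\{136,\ 146,\ 1346\}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
If an index of the bad triple is repeated, add to $G$ a copy of the corresponding clique consisting of twins of its vertices.
This keeps $G$ $K_4$-free and changes none of the numbers involved, so we may regard the three cliques as disjoint.

Since $\gamma_{ijk}>0$, we may assume that $d_{ij}\ge1$ and, by admissibility, that $|T_i|=3$.
Thus $e_{ij}\ge|T_j|+2$. As $G$ is $K_4$-free, $G_{ij}$ has maximum degree at most $2$ and no $4$-cycle. This leaves three possibilities:
a path on five vertices with both ends in $T_i$ and $|T_j|=2$, a $6$-cycle, or a path on six vertices.

In the first two cases $d_{ij}+4-|T_i|-|T_j|=0$. Moreover, an induced subgraph of $G_{ij}$ with more than two components has as its vertex set a triangle $T_i$ or $T_j$.
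So $\kappa(u)\le2$ for all $u\in T_k$, and~\eqref{eq:kappa} gives $\gamma_{ijk}\le0$, a contradiction.

Hence $\{i,j\}$ has type I, and $\gamma_{ijk}=\sum_{u\in T_k}(\kappa(u)-2)-1$.
By~\eqref{eq:three}, there are two vertices $p,q\in T_k$ with $\kappa(p)=\kappa(q)=3$.
The set $N_p\cap N_q$ is independent in $G$, so it contains neither $13$ nor $46$. Up to interchanging $p$ and $q$, this forces $N_p=136$ and $N_q=146$.
If $T_k$ has a third vertex $z$, then $z$ is adjacent to neither $v_1$ nor $v_6$. So $\kappa(z)\le2$, and equality must hold.
The subsets of $2345$ that induce two components are the five sets in the statement. In all cases $\gamma_{ijk}=1$.

Finally, a triangle and its copy are joined by six edges, whereas any two of our three cliques are joined by at most five, and at most one of them is not a triangle. So no index was repeated.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:tri}}\label{sub:tri}

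Let $\{i,j\}$ have type I or II, with the standard labeling of $(i,j)$.
We say that $T_j$ \emph{induces} the cyclic order $(v_1,v_3,v_5)$ on $T_i$.
Interchanging $i$ and $j$, one sees that in both types $T_i$ induces the cyclic order $(v_6,v_4,v_2)$ on $T_j$.

Fix a reference cyclic order on each triangle of $P$. Put $\eps_i(j)=1$ if $T_j$ induces the reference order on $T_i$, and $\eps_i(j)=-1$ if it induces the other one.
For all remaining $i,j\in[r]$, put $\eps_i(j)=0$. Define
\[
\sigma_{ijk}=\eps_i(j)\eps_i(k)+\eps_j(i)\eps_j(k)+\eps_k(i)\eps_k(j).
\]

\begin{claim}\label{clm:bad}
Let $P$ be admissible, and let $\{i,j,k\}\subseteq A$ be bad. Then each of the three terms of $\sigma_{ijk}$ is $0$ or $-1$.
If $(G,P)$ is reduced, then all three pairs have type I or II, and so $\sigma_{ijk}=-3$.
\end{claim}
\begin{proof}
We use the notation of Lemma~\ref{lem:key}. The graph $G_{ik}$ consists of the path $v_3pv_1q$ and the edges from $z$ to $N_z\cap T_i$, which is $\emptyset$, $\{v_5\}$ or $\{v_3,v_5\}$.
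In the first case $\eps_i(k)=\eps_k(i)=0$.
In the second case $(i,k)$ has type II, with standard labeling $v_3,p,v_1,q,v_5,z$.
In the third it has type I, with standard labeling $v_5,z,v_3,p,v_1,q$.
In both of the latter cases, $T_k$ induces $(v_3,v_1,v_5)$ on $T_i$, and $T_i$ induces $(z,q,p)$ on $T_k$.

Now apply the symmetry that exchanges $v_\ell$ with $v_{7-\ell}$ and $p$ with $q$.
It shows that if $N_z\cap T_j\ne\emptyset$, then $T_k$ induces $(v_4,v_6,v_2)$ on $T_j$, and $T_j$ induces $(z,p,q)$ on $T_k$; otherwise $\eps_j(k)=\eps_k(j)=0$.
So whenever one of the three triangles receives two cyclic orders, they are opposite.
If $(G,P)$ is reduced, then $N_z\in\{25,235,245\}$, and $N_z$ meets both $T_i$ and $T_j$.
\end{proof}

\begin{claim}\label{clm:neg}
If $\sigma_{ijk}=3$, then $\gamma_{ijk}\le-1$.
\end{claim}
\begin{proof}
Each of the three triangles receives the same cyclic order from the other two. Identify its vertices with $\mathbb Z_3$ so that this order is $(0,1,2)$.
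In the standard labeling of any one of the three pairs, the edges $v_1v_2$, $v_3v_4$ and $v_5v_6$ then have the same sum of ends, say $\theta$, while $v_2v_3$ and $v_4v_5$ have sum $\theta+1$.
Since $2$ is invertible modulo $3$, we can translate the three copies of $\mathbb Z_3$ so that $\theta=0$ for all three pairs.

Now any two vertices from different triangles with sum $0$ are adjacent. Every other edge between two of the triangles joins $0$ to $1$, or $2$ to $2$.
Let $m_{01}$ and $m_{22}$ be the numbers of edges of these two kinds, so that $d_{ij}+d_{ik}+d_{jk}=m_{01}+m_{22}-3$.
The three vertices $0$ form a triangle. Hence the vertex $1$ of one clique is adjacent to the vertex $0$ of at most one other clique, and $m_{01}\le3$.
An edge joining $2$ to $2$ forms a triangle with the vertex $1$ of the third clique, so $t_{ijk}\ge1+m_{22}$. The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tri}]
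For distinct $i,j,k$ we have
\begin{equation}\label{eq:corner}
\gamma_{ijk}\le\frac{1-\sigma_{ijk}}4 .
\end{equation}
Indeed, for a bad triple both sides equal $1$ by Claim~\ref{clm:bad}. If $\sigma_{ijk}=3$, we use Claim~\ref{clm:neg}.
In all other cases $\gamma_{ijk}\le0$ and $\sigma_{ijk}\le1$, because the number of nonzero terms in $\sigma_{ijk}$ is $0$, $1$ or $3$.

We now follow the classical count of cyclic triangles~\cite{KBS}. Let $D_i=\sum_j\eps_i(j)$, and let $m_i$ be the number of nonzero terms in this sum. Then
\begin{equation}\label{eq:square}
\sum_{i<j<k}\sigma_{ijk}=\frac12\sum_i\bigl(D_i^2-m_i\bigr).
\end{equation}
Triples with a repeated index are not bad, so~\eqref{eq:sum}, \eqref{eq:corner} and~\eqref{eq:square} give
\[
g(G,P)\le\frac14\binom a3+\frac18\sum_i\bigl(m_i-D_i^2\bigr).
\]
We always have $m_i-D_i^2\le a-1$. If $a$ is even, then $m_i-D_i^2\le a-2$, since $m_i=a-1$ makes $D_i$ odd.
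In both cases the resulting bound is $h(a)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:single}}\label{sub:single}

For $\ell\in C$, let $R_\ell$ be the set of pairs $\{i,j\}$ of distinct indices in $A\cup B$ with $\gamma_{ij\ell}\le-1$.
Fix $\ell$ with $|R_\ell|$ minimum, and write $R=R_\ell$ and $T_\ell=\{v\}$.
By Lemma~\ref{lem:key}, no bad triple meets $C$. Hence~\eqref{eq:sum} gives
\begin{equation}\label{eq:loss}
g(G,P)\le g(G',P')-c|R|,
\end{equation}
and $\gamma_{ij\ell}=0$ for every pair in $A\cup B$ that is not in $R$.

\begin{claim}\label{clm:two}
At least two of the three pairs in any bad triple belong to $R$.
\end{claim}
\begin{proof}
We apply~\eqref{eq:kappa} with $T_\ell$ as the third clique.
For a pair of type II it gives the value $\kappa(v)-4$, which is negative because the pair spans a perfect matching and so $\kappa(v)\le3$. Thus all pairs of type II are in $R$.
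For a pair of type I it gives $\kappa(v)-3$. By~\eqref{eq:three}, if such a pair is not in $R$, then $v$ is adjacent to both ends of its path, and to neither the second nor the fifth vertex.

Take a bad triple, with the notation of Lemma~\ref{lem:key}. Suppose first that $|T_k|=3$, so that $N_z\in\{25,235,245\}$.
If $N_z=25$, two of the pairs have type II.
If $N_z=235$, then $\{j,k\}$ has type II, and $v_5$ is both the fifth vertex of the path $G_{ij}$ and an end of the path $G_{ik}$. So at least one of $\{i,j\}$ and $\{i,k\}$ is in $R$.
The case $N_z=245$ is symmetric.

Suppose next that $T_k=\{p,q\}$. Then $G_{ik}$ is the path $v_3pv_1q$ together with the isolated vertex $v_5$, and~\eqref{eq:kappa} gives $\gamma_{ik\ell}=\kappa(v)-3$.
If $\{i,k\}\notin R$, then $v$ is adjacent to $v_5$ and to two nonconsecutive vertices of this path.
These are not $p,q$, as $P$ is greedy, and they are not $v_1,v_3$, as $G$ is $K_4$-free. So $v$ is adjacent to $v_5$ and $q$.
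Similarly, if $\{j,k\}\notin R$, then $v$ is adjacent to $v_2$ and $p$.
If $\{i,j\}\notin R$, then $v$ is adjacent to neither $v_2$ nor $v_5$.
No two of these three conclusions can hold together.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Since $g(G,P)>0$, there is a bad triple, and so $a\ge2$. We will show that
\begin{equation}\label{eq:five}
g(G',P')\le\frac{5a}{16}|R|.
\end{equation}
This suffices. Indeed, \eqref{eq:loss} shows that $g(G',P')>0$, so~\eqref{eq:five} gives $|R|\ge3g(G',P')/a$. Substituting this in~\eqref{eq:loss} yields the stated inequality, and hence also $a>3c$.

Let $R^1$ be the set of pairs in $R$ of type I or II, and let $R^2$ be the set of pairs in $R$ with one index in $A$ and one in $B$.
We split the sum~\eqref{eq:sum} for $(G',P')$ according to the number of indices in $B$. Triples inside $B$ are not bad, so they can be ignored.

\medskip\noindent\textbf{Triples inside $A$.}
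Let $\eps'_i(j)=\eps_i(j)$ if $\{i,j\}\in R^1$ and $\eps'_i(j)=0$ otherwise. Define $\sigma'_{ijk}$, $D'_i$ and $m'_i$ from $\eps'$ as before.
If exactly $m$ of the pairs in a triple of distinct indices belong to $R^1$, then
\[
\gamma_{ijk}\le\frac m4-\frac{\sigma'_{ijk}}2 .
\]
To see this, note that by Claims~\ref{clm:bad} and~\ref{clm:two} a bad triple has $(m,\sigma'_{ijk})=(2,-1)$ or $(3,-3)$.
For any other triple the right-hand side is nonnegative, unless $m=\sigma'_{ijk}=3$, and then Claim~\ref{clm:neg} applies.
Summing and using~\eqref{eq:square} for $\eps'$, we find that the triples inside $A$ contribute to $g(G',P')$ at most
\begin{equation}\label{eq:AAA}
\frac{a-2}4|R^1|+\frac14\sum_{i\in A}m'_i=\frac a4|R^1|.
\end{equation}

\medskip\noindent\textbf{Triples with two indices in $B$.}
For $k,k'\in B$, possibly equal, let $n_{kk'}$ be the number of $i\in A$ with $\gamma_{ikk'}\le-2$, and let $M=\sum_{k,k'\in B}n_{kk'}$, summed over ordered pairs.
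No triple with two indices in $B$ is bad, so together these triples contribute at most $-M$.

\medskip\noindent\textbf{Triples with one index in $B$.}
For $k\in B$, let $H_k$ be the graph on $A$ formed by the pairs $\{i,j\}$ for which $\{i,j,k\}$ is bad. The contribution to be bounded is at most $\sum_k e(H_k)$.
Each $H_k$ is bipartite: a fixed vertex of $T_k$ has two neighbors in one of $T_i,T_j$ and one neighbor in the other, whenever $\{i,j\}$ is an edge of $H_k$.

Let $\delta_k$ be the number of $i\in A$ with $\{i,k\}\in R$.
By Claim~\ref{clm:two}, the edges of $H_k$ outside $R^1$ have both ends among these $\delta_k$ indices. So there are at most $\delta_k^2/4\le a\delta_k/4$ of them, and at most $a|R^2|/4$ in total over all $k$.

For the edges in $R^1$, let $\beta_{ij}$ be the number of $k\in B$ such that $\{i,j\}$ is an edge of $H_k$.
Suppose that $\{i,j\}$ is an edge of both $H_k$ and $H_{k'}$. Then $d_{ik}=d_{ik'}=0$, and the vertex $v_1\in T_i$ is adjacent to all of $T_k\cup T_{k'}$.
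Thus $t_{ikk'}\ge e_{kk'}=d_{kk'}+2$, which means that $\gamma_{ikk'}\le-2$. The same holds for $j$.
Hence the bipartite graph $H_k\cap H_{k'}$ has at most $n_{kk'}^2/4\le an_{kk'}/4$ edges, and so $\sum_{i<j}\beta_{ij}^2\le aM/4$.
Since $\beta\le a/16+4\beta^2/a$ for every real $\beta$, we obtain
\begin{equation}\label{eq:AAB}
\sum_{k\in B}e(H_k)\le\frac a4|R^2|+\sum_{\{i,j\}\in R^1}\beta_{ij}\le\frac a4|R^2|+\frac a{16}|R^1|+M.
\end{equation}
Adding \eqref{eq:AAA}, \eqref{eq:AAB} and $-M$ proves~\eqref{eq:five}.
\end{proof}

\section{Proof of Theorem~\ref{thm:pack}}\label{sec:pack}

Let $P=\{T_1,\dots,T_r\}$ be a greedy partition of $G$. We keep the notation of Section~\ref{sec:main}, but we do not assume that $(G,P)$ is reduced.

\subsection{Fractional Packings}

We pass to the dual linear program and maximize a quadratic form over the simplex, in the manner of Motzkin and Straus~\cite{MS}.
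This scheme was also used for fractional clique packings in~\cite{HM,LZ}. Here the variables correspond to the parts of $P$ rather than to vertices.

By duality, it suffices to show that $\sum_{uv\in E(G)}\phi(uv)\ge e-r(n-r)$ for every function $\phi:E(G)\to[0,\infty)$ whose sum over each triangle is at least $1$.
Let $\phi_{ij}$ be the sum of $\phi(uv)$ over the adjacent pairs $(u,v)\in T_i\times T_j$, and put $y_{ij}=d_{ij}-\phi_{ij}$.
By~\eqref{eq:sum}, our goal is $\sum_{i,j}y_{ij}\le0$.

The ends of an edge have at most one common neighbor in any clique. Hence $t_{ijk}\le\phi_{ij}+\phi_{ik}+\phi_{jk}$, and for all $i,j,k$ we have
\begin{equation}\label{eq:y}
y_{ij}\le d_{ij}\qquad\text{and}\qquad y_{ij}+y_{ik}+y_{jk}\le\gamma_{ijk}.
\end{equation}
Write $y^+_{ij}=\max\{y_{ij},0\}$ and $\eta_i(j)=\eps_i(j)y^+_{ij}$, and put
\[
\Phi_{ijk}=y^+_{ij}(y_{ik}+y_{jk})+y^+_{ik}(y_{ij}+y_{jk})+y^+_{jk}(y_{ij}+y_{ik}).
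\]

\begin{claim}\label{clm:phi}
For all $i,j,k$ we have $\Phi_{ijk}\le-2\bigl(\eta_i(j)\eta_i(k)+\eta_j(i)\eta_j(k)+\eta_k(i)\eta_k(j)\bigr)$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:key}, at most two pairs of a bad triple have $d>0$, and each such pair has type I.
So by~\eqref{eq:y}, the numbers $y_{ij},y_{ik},y_{jk}$ are not all positive.
If at most one is positive, then $\Phi_{ijk}\le0$ and the right-hand side is $0$.

Suppose that $y_{ij},y_{ik}>0\ge y_{jk}$. Then $\Phi_{ijk}=2y_{ij}y_{ik}+y_{jk}(y_{ij}+y_{ik})$, and the right-hand side is $-2\eps_i(j)\eps_i(k)y_{ij}y_{ik}$.
If the triple is not bad, then $y_{jk}\le-(y_{ij}+y_{ik})$, and so $\Phi_{ijk}\le-y_{ij}^2-y_{ik}^2\le-2y_{ij}y_{ik}$, which is enough.
If it is bad, then $\{i,j\}$ and $\{i,k\}$ have type I, and $\eps_i(j)\eps_i(k)=-1$ by Claim~\ref{clm:bad}. In this case $\Phi_{ijk}\le2y_{ij}y_{ik}$ is enough.
\end{proof}

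Suppose that $\sum_{i,j}y_{ij}>0$. Choose nonnegative $x_1,\dots,x_r$ with sum $1$ to maximize $\mu=\sum_{i,j}x_ix_jy_{ij}$, so that $\mu>0$.
By optimality, $\sum_kx_ky_{ik}=\mu$ whenever $x_i>0$. Therefore
\[
\frac16\sum_{i,j,k}x_ix_jx_k\Phi_{ijk}=\sum_{i,j,k}x_ix_jx_k\,y^+_{ij}y_{ik}=\mu\sum_{i,j}x_ix_jy^+_{ij}\ge\mu^2>0 .
\]
However, by Claim~\ref{clm:phi} the left-hand side is at most $-\sum_ix_i\bigl(\sum_jx_j\eta_i(j)\bigr)^2\le0$.
This contradiction proves that $t_e^*(G)\ge e-r(n-r)$.

\subsection{Edge-Disjoint Triangles}

The theorem of Haxell and R\"odl~\cite{HR} that $t_e^*(G)-t_e(G)=o(n^2)$ now gives the second inequality with error $o(n^2)$.
For a power saving, we use the following special case of a result on list coloring. A hypergraph is \emph{linear} if any two of its edges share at most one vertex.

\begin{thm}[Molloy and Reed~\cite{MR}]\label{thm:MR}
The edges of a linear $3$-uniform hypergraph with maximum degree at most $\Delta$ can be partitioned into $\Delta+O(\Delta^{2/3}\log^4\Delta)$ matchings.
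\end{thm}

Let $n$ be large, and recall that $r\ge n/3$. Put $m=\lceil r^{1/4}\rceil$ and $D=r/m=\Theta(n^{3/4})$.
For each $m$-element set $S\subseteq[r]$, the parts $T_i$ with $i\in S$ form a greedy partition of the graph that they induce.
By the first inequality and~\eqref{eq:sum}, this graph has a fractional packing of weight at least $\sum_{i<j,\ i,j\in S}d_{ij}$.
Discard the triangles that use an edge inside some $T_i$. This costs at most $3m$.

Add up the resulting packings over all $S$, and divide by $\binom{r-2}{m-2}$.
An edge between two parts occurs for $\binom{r-2}{m-2}$ sets $S$, so we obtain a fractional packing $f$ of $G$.
Each triangle has weight at most $(m-2)/(r-2)\le1/D$, and the total weight $L$ satisfies
\[
L\ge\sum_{i<j}d_{ij}-\frac{3r(r-1)}{m-1}=e-r(n-r)-O(n^{7/4}).
\]
Select each triangle $T$ independently with probability $Df(T)$.
By Chernoff's inequality, with probability $1-o(1)$ every edge lies in at most $D+D^{2/3}$ selected triangles.
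The number of selected triangles has mean $DL$ and variance at most $Dn^2$, so with probability $1-o(1)$ it is at least $D(L-n)$.

Fix an outcome with both properties. The selected triangles form a linear $3$-uniform hypergraph with vertex set $E(G)$.
Taking the largest matching given by Theorem~\ref{thm:MR}, we conclude that
\[
t_e(G)\ge\frac{D(L-n)}{D+O(D^{2/3}\log^4n)}\ge L-O(n^{7/4}\log^4n).
\]
This completes the proof of Theorem~\ref{thm:pack}. \hfill$\square$

\section{Concluding Remarks}\label{sec:remarks}

Theorem~\ref{thm:main} also gives a packing bound with no asymptotic term. Together with~\eqref{eq:HS} it shows that
\[
t_e(G)\ge e-r(n-r)-\frac{h(n-2r)}{r}\ge e-\frac{n^2}4+\frac5{24}(n-2r)^2,
\]
where the second step uses $n-2r\le r$.
This strengthens Theorem~\ref{thm:GK}. Conjecture~\ref{conj}(ii) asks for the same inequality with $1/4$ in place of $5/24$.
As $t_e(G)$ is an integer, (ii) holds whenever $h(n-2r)<r$, and in particular whenever $(n-2r)^3<24r$.

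Our second remark is that the four graphs in Theorem~\ref{thm:HMWZ} have a common core.
In Lemma~\ref{lem:key}, the non-edges among $v_1,v_2,v_3,v_4,v_6,p,q$ form the cycle $v_2\,p\,v_4\,v_1\,v_6\,v_3\,q$.
Hence both parts of Conjecture~\ref{conj} hold for every $K_4$-free graph that has no induced copy of the complement of $C_7$.

Finally, the exact inequality $t_e(G)\ge e-r(n-r)$ is still open.
By Theorem~\ref{thm:pack}, a counterexample would have to satisfy $t_e(G)<e-r(n-r)\le t_e^*(G)$. In particular, no fractional cover of the triangles could certify it.

\end{document}
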